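\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{A short proof of local uniformization of Abhyankar valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's theorem that Abhyankar valuations of algebraic function fields admit local uniformization, with no condition on the ground field, the residue field or the rank. A count of polynomials of bounded degree gives an orthogonal basis of the function field over a rational subfield, and the regular local ring is written down from this basis. The stability theorem is not used; for these valuations it follows from the same count.
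\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

This paper contains an elementary proof that every Abhyankar valuation $\nu$ of an algebraic function field $K/k$ admits local uniformization. In this generality the theorem is due to Cutkosky \cite[Theorems 1.1--1.3]{C}. His three statements appear below as Theorems \ref{TheoremA}, \ref{TheoremB} and \ref{TheoremC}, and we prove all of them.

Knaf and Kuhlmann \cite[Theorem 1.1]{KK} had treated the case in which the residue field of $\nu$ is separable over $k$. Temkin \cite[Section 5.5]{Tm} gave a logarithmic form of their result, which covers the remaining valuations after a purely inseparable extension of $k$. Both proofs depend on the generalized stability theorem \cite{K}. Teissier \cite{Te} has an approach by toric degeneration when the residue field of the center is algebraically closed. Cutkosky's proof does not use stability. Following Zariski \cite{Z}, it reduces multiplicities in a completion, approximates the resulting formal transforms by algebraic ones, and ends with an induction on the rank of $\nu$.

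As in \cite{KK}, \cite{Tm} and \cite{C}, we view $K$ as a finite extension of a rational function field $L=F(x_1,\ldots,x_n)$ on which $\nu$ is monomial. There are then two steps.
\begin{enumerate}
\item[1)] Let $w$ be the minimum of all extensions of $\nu|L$ to $K$. The value $w(h)$ can be read from the characteristic polynomial of $h$, so a bound on the degrees of the coordinates of $h$ confines $w(h)$ to a box. Comparing dimensions shows that $K/L$ has a basis which is orthogonal for $w$ (Proposition \ref{PropBasis}).
\item[2)] After monomial changes of the variables and of the basis, this basis spans a ring over $F[x]_{(x)}$. Orthogonality shows that $x_1,\ldots,x_n$ generate the maximal ideal of its localization at the center of $\nu$ (Theorem \ref{ThmRing}).
\end{enumerate}
The rest consists of familiar lemmas on monomials, which we also prove. No completion, henselization, reduction of multiplicity or induction on the rank is needed, and neither the characteristic nor separability enters the argument.

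We now fix the notation for the statements. Let $\nu$ be a valuation of $K$ which is trivial on $k$, with valuation ring $V_\nu$, maximal ideal $m_\nu$, value group $\Gamma_\nu$ and rational rank $n$. It is an Abhyankar valuation if
\begin{equation}\label{eqAbh}
n+\trdeg_k V_\nu/m_\nu=\trdeg_k K.
\end{equation}
In this case $\Gamma_\nu\cong\ZZ^n$ as a group \cite[Appendix 2, Proposition 3]{ZS}. Denote the isolated subgroups by
$$
0=\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma_t=\Gamma_\nu .
$$
For $1\le j\le t$, let $r_j$ be the rank of the free abelian group $\Gamma_j/\Gamma_{j-1}$, let $\nu_j$ be the composite of $\nu$ with $\Gamma_\nu\to\Gamma_\nu/\Gamma_{j-1}$, and let $P_j^\nu=\{h\in V_\nu\mid\nu_j(h)>0\}$. Thus $V_{\nu_j}$ is the localization of $V_\nu$ at $P_j^\nu$. Further terminology is explained in Section \ref{SecNot}.

\begin{Theorem}\label{TheoremA}
Every Abhyankar valuation $\nu$ of an algebraic function field $K/k$ dominates a regular algebraic local ring $R$ of $K$ which has a regular system of parameters $x_{1,1},\ldots,x_{t,r_t}$ with the following properties for $1\le j\le t$.
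\begin{enumerate}
\item[1)] The values $\nu_j(x_{j,1}),\ldots,\nu_j(x_{j,r_j})$ form a $\ZZ$-basis of $\Gamma_j/\Gamma_{j-1}$, and the prime $P_j(R)=P_j^\nu\cap R$ is generated by $x_{j,1},\ldots,x_{t,r_t}$. In particular $R/P_j(R)$ is regular.
\item[2)] The natural map from the quotient field of $R/P_j(R)$ to $V_{\nu_j}/m_{\nu_j}$ is an isomorphism.
\end{enumerate}
\end{Theorem}

A primitive transform divides one such parameter by another one of smaller value; see Definition \ref{DefPrim}.

\begin{Theorem}\label{TheoremB}
Let $R$ be any ring with parameters as in Theorem \ref{TheoremA}. Every ring $R(1)$ obtained from $R$ by a sequence of primitive transforms along $\nu$ has the same properties with respect to its new parameters. The sequence can be chosen to achieve any of the following.
\begin{enumerate}
\item[1)] A given nonzero $f\in R$ is a unit of $R(1)$ times a monomial in the new parameters.
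\item[2)] For a given nonzero ideal $I\subset R$, the ideal $IR(1)$ is generated by a monomial in the new parameters.
\item[3)] A given nonzero $f\in V_\nu$ is a unit of $R(1)$ times a monomial in the new parameters.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{TheoremC}
If $S$ is an algebraic local ring of $K$ dominated by the Abhyankar valuation $\nu$, then the ring $R$ of Theorem \ref{TheoremA} can be chosen to dominate $S$.
\end{Theorem}

The next two subsections state known results which also follow quickly. Neither is used to prove Theorems \ref{TheoremA}--\ref{TheoremC}.

\subsection{Absence of defect}
Let $K'/K$ be finite. For an extension $\nu'$ of $\nu$ to $K'$, write $e(\nu'/\nu)$ for the ramification index and $f(\nu'/\nu)$ for the residue degree. The fundamental inequality says that $\sum_{\nu'}e(\nu'/\nu)f(\nu'/\nu)\le[K':K]$. Equality means that no $\nu'$ has defect over $\nu$.

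\begin{Theorem}\label{TheoremK}
If $\nu$ is an Abhyankar valuation of $K/k$ and $K'/K$ is finite, then $\sum_{\nu'}e(\nu'/\nu)f(\nu'/\nu)=[K':K]$.
\end{Theorem}

This is the generalized stability theorem for a trivially valued ground field. The full theorem, proved in \cite{K} and by model theory in \cite[Appendix A]{DHLY}, allows any defectless valued ground field. We do not treat that case.

\subsection{Essential finite generation}
The initial index $\varepsilon(\nu'/\nu)$ is the number of nonnegative elements of $\Gamma_{\nu'}$ which are smaller than every positive element of $\Gamma_\nu$.

\begin{Theorem}\label{TheoremE}
Let $\nu$ be an Abhyankar valuation of $K/k$ and let $\nu'$ extend $\nu$ to a finite extension $K'$. If $\varepsilon(\nu'/\nu)=e(\nu'/\nu)$, then $V_{\nu'}$ is a localization of a finitely generated $V_\nu$-algebra.
\end{Theorem}

This is \cite[Theorem 1.7]{C}. It answers a case of a question of Knaf, which Datta \cite{D} has since settled for all valuations.

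\section{Notation}\label{SecNot}

We write $\NN$ for the nonnegative integers and $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. This is a monomial if $\alpha\in\NN^n$ and a Laurent monomial if $\alpha\in\ZZ^n$. The maximal ideal of a local ring $R$ is $m_R$. For a subring $B\subset V_\nu$, we let $B_\nu$ be its localization at $B\cap m_\nu$.

An algebraic local ring of $K$ is a localization at a prime of a finitely generated $k$-algebra with quotient field $K$. Such a ring $R$ has dimension $\trdeg_kK-\trdeg_kR/m_R$. Hence (\ref{eqAbh}) gives
\begin{equation}\label{eqDim}
\dim R\ge n\quad\mbox{if the Abhyankar valuation $\nu$ dominates $R$.}
\end{equation}

When the values of $x_1,\ldots,x_n$ form a $\ZZ$-basis of a value group $\Gamma$, we use this basis to identify $\Gamma$ with $\ZZ^n$ and $\Gamma\otimes\QQ$ with $\QQ^n$. Then $x^\alpha$ has value $\alpha$. \emph{Inequalities between elements of $\QQ^n$ always refer to the total order of $\Gamma\otimes\QQ$.} The box $[0,N)^n$ is the set of elements of $\QQ^n$ whose coordinates all lie in the interval $[0,N)$.

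Let $\omega$ be a valuation of a field $L$ and let $K/L$ be finite. We regard the extensions of $\omega$ to $K$ as taking values in $\Gamma_\omega\otimes\QQ$. We use two textbook facts about them, the conjugation theorem and weak approximation \cite[Section 3.2]{EP}.
\begin{enumerate}
\item[(V1)] Fix an extension $\overline\omega$ of $\omega$ to an algebraic closure $\overline L$. The extensions of $\omega$ to $K$ are the finitely many valuations $\overline\omega\circ\sigma$, where $\sigma:K\to\overline L$ is an $L$-embedding.
\item[(V2)] For each extension $\nu$ there is $\theta\in K$ such that $\nu(\theta)=0$ and $\mu(\theta)>0$ for all other extensions $\mu$.
\end{enumerate}

\section{Extensions of monomial valuations}\label{SecExt}

Let $F$ be a field and $L=F(x_1,\ldots,x_n)$. Let $\omega$ be a valuation of $L$, trivial on $F$, such that $\omega(x_1),\ldots,\omega(x_n)$ are rationally independent. The value of a nonzero polynomial is then the least exponent which occurs in it. So $\Gamma_\omega=\ZZ^n$, and every $a\in L$ of value $\alpha$ has a leading coefficient $\lambda\in F^\times$, characterized by $\omega(a-\lambda x^\alpha)>\alpha$.

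Let $K$ be any extension of $L$ of finite degree $d$. For $h\in K$ put
$$
w(h)=\min\{\mu(h)\mid\mu\mbox{ is an extension of $\omega$ to $K$}\}\in\QQ^n\cup\{\infty\}.
$$
For $g,h\in K$ and $a\in L$ we have
$$
w(g+h)\ge\min\{w(g),w(h)\},\quad w(gh)\ge w(g)+w(h),\quad w(ah)=\omega(a)+w(h).
$$

\begin{Proposition}\label{PropBasis}
There is a basis $b_1,\ldots,b_d$ of $K$ over $L$ which is orthogonal, in the sense that for all $a_1,\ldots,a_d\in L$,
\begin{equation}\label{eqOrth}
w\Big(\sum_i a_ib_i\Big)=\min_i\{\omega(a_i)+w(b_i)\}.
\end{equation}
\end{Proposition}

The function $w$ is the spectral norm in additive form, and the relation between its orthogonal bases and stability is classical \cite[Chapter 3]{BGR}. What matters here is the direct proof. It borrows two ideas: reducing spaces of functions with respect to a minimum of valuations, as is done for curves in \cite{GMP}, and computing dimensions by counting values, as for Newton--Okounkov bodies \cite{KaKh}, \cite{LM}.

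\begin{proof}
For $\gamma\in\QQ^n$ consider the $F$-vector space
$$
G_\gamma=\{h\in K\mid w(h)\ge\gamma\}/\{h\in K\mid w(h)>\gamma\}.
$$
Multiplication by $x^\alpha$ gives $G_\gamma\cong G_{\gamma+\alpha}$ for $\alpha\in\ZZ^n$. For each $\gamma\in[0,1)^n$ lift an $F$-basis of $G_\gamma$ to $K$, and let $(b_i)$ be the family of all these lifts.

This family satisfies (\ref{eqOrth}) for finite sums. Indeed, suppose that the $a_i$ are not all zero. The minimum on the right is uniquely of the form $\alpha+\gamma$ with $\alpha\in\ZZ^n$ and $\gamma\in[0,1)^n$. The indices $i$ which attain it therefore have $\omega(a_i)=\alpha$ and $w(b_i)=\gamma$. In $G_\gamma$, the class of $x^{-\alpha}\sum a_ib_i$ is the class of $\sum\lambda_ib_i$, where the second sum is over these indices and $\lambda_i$ is the leading coefficient of $a_i$. This class is nonzero, which is (\ref{eqOrth}). In particular the $b_i$ are linearly independent over $L$, so their number
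\begin{equation}\label{eqS}
s=\sum_{\gamma\in[0,1)^n}\dim_FG_\gamma
\end{equation}
is at most $d$. It remains to show that $s\ge d$.

Take any basis $v_1,\ldots,v_d$ of $K/L$ and write $v_iv_j=\sum_lq_{ijl}v_l$. After multiplying all $v_i$ by a common denominator of the $q_{ijl}$, we may assume that the $q_{ijl}$ lie in $F[x]$. Let $c\in\NN$ bound their degrees. For a positive integer $N$, the $F$-vector space
$$
W_N=\Big\{\sum_ip_iv_i\ \Big|\ p_i\in F[x]\mbox{ has degree $<N$ in each variable}\Big\}
$$
has dimension $dN^n$. We claim that
\begin{equation}\label{eqBox}
w(h)\in[0,N+c)^n\quad\mbox{for }0\ne h\in W_N.
\end{equation}

Let $T^d+c_1T^{d-1}+\cdots+c_d$ be the characteristic polynomial of multiplication by $h$. In the basis $(v_i)$, the entries of the matrix of this map are polynomials of degree $<N+c$ in each variable. So $c_j$ is a polynomial of degree $<j(N+c)$ in each variable. The roots of the characteristic polynomial are the conjugates of $h$, and by (V1) their least $\overline\omega$-value is $w(h)$. Suppose that exactly $j$ roots, counted with multiplicity, have this value. Their product is then the unique term of least value in the $j$-th elementary symmetric function of the roots, so
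$$
jw(h)=\omega(c_j).
$$
Since $\omega(c_j)$ is an exponent which occurs in $c_j$, this proves (\ref{eqBox}).

Now filter the finite dimensional space $W_N$ by $w$. Its graded piece of degree $\gamma$ embeds in $G_\gamma$, and by (\ref{eqBox}) it vanishes unless $\gamma\in[0,N+c)^n$. This box is the union of $(N+c)^n$ integral translates of $[0,1)^n$. Hence
$$
dN^n=\dim_FW_N\le\sum_{\gamma\in[0,N+c)^n}\dim_FG_\gamma=s(N+c)^n.
$$
Letting $N\to\infty$ gives $d\le s$.
\end{proof}

\section{Abhyankar valuations}\label{SecAbh}

In this section $\nu$ is an Abhyankar valuation of an algebraic function field $K/k$. We call elements $x_{1,1},\ldots,x_{t,r_t}$ of $m_\nu$ \emph{adapted} if $\nu_j(x_{j,1}),\ldots,\nu_j(x_{j,r_j})$ is a $\ZZ$-basis of $\Gamma_j/\Gamma_{j-1}$ for each $j$. Such elements exist because these groups are free, and their $\nu$-values form a $\ZZ$-basis of $\Gamma_\nu$. We say that $x_{j,l}$ has level $j$, and we also list the elements as $x=(x_1,\ldots,x_n)$. The terms in the next two definitions are those of \cite{C}.

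\begin{Definition}\label{DefGood}
An algebraic local ring $R$ of $K$ has very good parameters $x$ if $\nu$ dominates $R$, the elements $x$ are adapted, and $m_R=(x_1,\ldots,x_n)$.
\end{Definition}

By (\ref{eqDim}), such a ring is regular and $x$ is a regular system of parameters.

\begin{Definition}\label{DefPrim}
Let $R$ have very good parameters $x$, and let $\nu(x_a)>\nu(x_b)$. Put $x_a'=x_a/x_b$ and $x_i'=x_i$ for $i\ne a$. The ring $R'=R[x_a']_\nu$, with the elements $x'$, is a primitive transform of $R$ along $\nu$.
\end{Definition}

The elements $x'$ are very good parameters of $R'$. They are adapted because the level of $x_b$ is at most that of $x_a$. They generate $m_{R'}$ because the ideal $(x')$ of $R[x_a']$ lies in $m_\nu$ and $R[x_a']/(x')$ is a quotient of the field $R/m_R$. Units of $R$ are units of $R'$, and the Laurent monomials in $x$ are the same as those in $x'$.

\subsection{Monomials}
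Throughout this subsection $R$ has very good parameters $x$. The first lemma is essentially Zariski's \cite[Theorem 2]{Z}; we prove it with an invariant of the kind used in \cite{G}. The second is also well known; compare \cite[Proposition 2.1]{CP}.

\begin{Lemma}\label{LemPerron}
Given finitely many elements $\gamma\ge0$ of $\Gamma_\nu\otimes\QQ$, there is a sequence of primitive transforms after which all their coordinates are nonnegative. Further primitive transforms preserve this property.
\end{Lemma}

\begin{proof}
Write $\gamma=\sum c_i\nu(x_i)$. The transform of Definition \ref{DefPrim} replaces $c_b$ by $c_a+c_b$ and leaves the other coordinates unchanged. This gives the last assertion, so we may treat one $\gamma$ at a time. Multiplying $\gamma$ by a positive integer, we may assume that the $c_i$ are integers.

Suppose that the largest coordinate $c_i$ is positive and the smallest coordinate $c_l$ is negative. Since $\nu(x_i)\ne\nu(x_l)$, there is a primitive transform in these two parameters. It replaces one of $c_i,c_l$ by $c_i+c_l$, which lies strictly between them. So either the difference between the largest and the smallest coordinate drops, or it stays the same and fewer coordinates take one of the two extreme values. After finitely many steps, no two coordinates have opposite signs. As $\gamma\ge0$ and the parameters have positive values, all coordinates are then nonnegative.
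\end{proof}

\begin{Lemma}\label{LemExp}
Every nonzero $f\in R$ can be written as
\begin{equation}\label{eqExp}
f=\sum_{\alpha\in E}u_\alpha x^\alpha
\end{equation}
with $E\subset\NN^n$ finite and all $u_\alpha$ units of $R$. Moreover $\nu(f)=\min E$.
\end{Lemma}

\begin{proof}
There are $u_\alpha\in R$ for $\alpha\in\NN^n$, each a unit or zero, such that
$f\equiv\sum_{|\alpha|<N}u_\alpha x^\alpha$ modulo $m_R^N$ for all $N$. To pass from $N$ to $N+1$, write the remainder as an $R$-linear combination of the monomials of degree $N$ and keep the coefficients which are units.

Let $E$ be the set of componentwise minimal elements of $\{\alpha\mid u_\alpha\ne0\}$. It is finite by Dickson's lemma. Put $J=\sum_{\alpha\in E}m_Rx^\alpha$. Then $f-\sum_{\alpha\in E}u_\alpha x^\alpha$ lies in $J+m_R^N$ for all large $N$, and hence in $J$ by Krull's intersection theorem. Adding suitable elements of $m_R$ to the $u_\alpha$ gives (\ref{eqExp}). The terms of (\ref{eqExp}) have distinct values, so $\nu(f)=\min E$.
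\end{proof}

\begin{Lemma}\label{LemMon}
Given finitely many nonzero $h\in K$, there is a sequence of primitive transforms after which each of them is a unit times a Laurent monomial, and those in $V_\nu$ are units times monomials.
\end{Lemma}

\begin{proof}
Both properties persist under primitive transforms, so we may treat one element at a time. Let $0\ne f\in R$ have the expansion (\ref{eqExp}), and let $\beta=\min E$. By Lemma \ref{LemPerron} we can make each $x^{\alpha-\beta}$ with $\alpha\in E\setminus\{\beta\}$ a monomial in the new parameters. These monomials have positive value, so $f/x^\beta$ becomes a unit. Applying this to a numerator and a denominator of $h$ gives the first assertion. If $\nu(h)\ge0$, apply Lemma \ref{LemPerron} once more, to $\nu(h)$.
\end{proof}

\begin{Lemma}\label{LemPrimes}
The ring $R$ and the parameters $x$ have properties 1) and 2) of Theorem \ref{TheoremA}.
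\end{Lemma}

\begin{proof}
The parameters of level $\ge j$ lie in $P_j(R)$, and those of level $<j$ have $\nu_j$-value zero. By Lemma \ref{LemExp}, $\nu_j(f)$ is the least $\nu_j$-value of a term of (\ref{eqExp}). So if $0\ne f\in P_j(R)$, then every term contains a parameter of level $\ge j$. This proves 1).

For 2), take a unit of $V_{\nu_j}$ and write it as $f/g$ with $f,g\in R$. The $\nu_j$-values of the parameters of level $\ge j$ form a basis of $\Gamma_\nu/\Gamma_{j-1}$. So there is a unique Laurent monomial $z$ in these parameters with $\nu_j(z)=\nu_j(f)=\nu_j(g)$. By uniqueness, each term of (\ref{eqExp}) of $\nu_j$-value $\nu_j(z)$ lies in $zR$. The other terms have larger $\nu_j$-value. Thus $f/z$ is congruent modulo $m_{\nu_j}$ to some $f_0\in R$, and likewise $g/z$ to some $g_0\in R$. We have $\nu_j(g_0)=0$, and $f/g$ has the same residue as $f_0/g_0$.
\end{proof}

\subsection{Construction of a regular local ring dominated by $\nu$}

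\begin{Theorem}\label{ThmRing}
Some algebraic local ring of $K$ has very good parameters.
\end{Theorem}

\begin{proof}
Let $y_1,\ldots,y_m\in V_\nu$ lift a transcendence basis of $V_\nu/m_\nu$ over $k$. They are algebraically independent, and $\nu$ is trivial on $F=k(y_1,\ldots,y_m)$. Choose adapted elements $x$. Distinct monomials in $x$ have distinct values, so the $x_i$ are algebraically independent over $F$. By (\ref{eqAbh}), $K$ is a finite extension of $L=F(x)$. The restriction $\omega=\nu|L$ is an Abhyankar valuation of $L/k$ with
$$
\Gamma_\omega=\Gamma_\nu=\ZZ^n,
$$
and $A=F[x]_{(x)}$ is an algebraic local ring of $L$ with very good parameters $x$.

Let $w$ and $b_1,\ldots,b_d$ be as in Proposition \ref{PropBasis}, and put $\beta_i=w(b_i)$. By (V2), choose $\theta\in K$ with $\nu(\theta)=0$ and $\mu(\theta)>0$ for all other extensions $\mu$ of $\omega$.

\medskip
\noindent{\bf Step 1: the basis spans a ring.}
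Consider the finitely many pairs
$$
(h,\gamma)=(1,0),\quad(\theta,0),\quad(b_ib_j,\ \beta_i+\beta_j).
$$
Each satisfies $w(h)\ge\gamma$. For each pair write $h=\sum_la_lb_l$ with $a_l\in L$. By (\ref{eqOrth}), whenever $a_l\ne0$ we have
\begin{equation}\label{eqSlack}
\omega(a_l)+\beta_l-\gamma\ge0.
\end{equation}
Apply Lemmas \ref{LemMon} and \ref{LemPerron} to $A$ and $\omega$. After replacing $A$ and $x$ by the result of a sequence of primitive transforms, and taking coordinates with respect to the new $x$, we have for all the pairs:
\begin{enumerate}
\item[a)] each nonzero $a_l$ is a unit of $A$ times a Laurent monomial;
\item[b)] the left side of (\ref{eqSlack}) has nonnegative coordinates.
\end{enumerate}

Suppose that we now multiply each $b_i$ by a Laurent monomial $z_i$. The basis remains orthogonal. The coefficient $a_l$ is multiplied by $1/z_l$ for the first two pairs, and by $z_iz_j/z_l$ for the pair belonging to $b_ib_j$. So a) is preserved, and the left side of (\ref{eqSlack}) does not change. We may therefore assume in addition:
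\begin{enumerate}
\item[c)] $\beta_i\in[0,1)^n$ for all $i$.
\end{enumerate}

By c), each $\gamma$ has nonnegative coordinates, and then by b) so does $\omega(a_l)+\beta_l$. By c) again, the coordinates of $\omega(a_l)$ are greater than $-1$. They are integers, hence nonnegative, and a) gives $a_l\in A$. This shows that
$$
B=Ab_1\oplus\cdots\oplus Ab_d
$$
is a subring of $K$ which contains $A$ and $\theta$. It is finite over $A$ and has quotient field $K$. Since all $\beta_i\ge0$, we have $\nu\ge w\ge0$ on $B$. So $R=B_\nu$ is an algebraic local ring of $K$ dominated by $\nu$, and $\theta$ is a unit of $R$.

\medskip
\noindent{\bf Step 2: the elements $x$ generate $m_R$.}
We claim that for $h\in B$ and $\gamma\in\QQ^n$,
\begin{equation}\label{eqPush}
w(h)\ge\gamma\ \mbox{ and }\ \nu(h)>\gamma\quad\Longrightarrow\quad h\in m_AR+\sum_{\beta_l>\gamma}Rb_l.
\end{equation}
Indeed, by the choice of $\theta$, every extension of $\omega$ gives $\theta h$ a value greater than $\gamma$. That is, $w(\theta h)>\gamma$. Write $\theta h=\sum a_lb_l$ with $a_l\in A$. By (\ref{eqOrth}) we have $\omega(a_l)+\beta_l>\gamma$ for all $l$, so $a_l\in m_A$ whenever $\beta_l\le\gamma$. Dividing by $\theta$ proves (\ref{eqPush}).

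Suppose that $\beta_i>0$. By c), $\beta_i$ is not in $\ZZ^n=\Gamma_\nu$, so the inequality $\nu(b_i)\ge\beta_i$ is strict. Thus (\ref{eqPush}) applies with $h=b_i$ and $\gamma=\beta_i$. Descending induction on the finitely many values $\beta_i$ gives
$$
b_i\in m_AR\quad\mbox{whenever }\beta_i>0.
$$
Now (\ref{eqPush}) with $\gamma=0$ shows that $B\cap m_\nu\subset m_AR$. Hence $m_R=m_AR=(x_1,\ldots,x_n)R$.
\end{proof}

\section{Local uniformization of Abhyankar valuations}\label{SecLU}

We can now deduce the statements of the introduction.

\medskip
\noindent{\bf Proof of Theorem \ref{TheoremA}:}
The ring of Theorem \ref{ThmRing} is regular by (\ref{eqDim}), and it has properties 1) and 2) by Lemma \ref{LemPrimes}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{TheoremB}:}
The given parameters of $R$ are very good. So are those of every $R(1)$, and Lemma \ref{LemPrimes} gives the first assertion. Statements 1) and 3) are contained in Lemma \ref{LemMon}. For 2), choose nonzero generators $f_1,\ldots,f_q$ of $I$ such that $f_1$ has the least value among them, and apply Lemma \ref{LemMon} to $f_1,f_2/f_1,\ldots,f_q/f_1\in V_\nu$. Then $IR(1)=f_1R(1)$, and $f_1$ is a unit times a monomial. \qed

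\medskip
\noindent{\bf Proof of Theorem \ref{TheoremC}:}
Write $S=k[f_1,\ldots,f_q]_\nu$ with nonzero $f_i\in V_\nu$. Starting from the ring of Theorem \ref{ThmRing}, Lemma \ref{LemMon} gives a ring $R$ with very good parameters which contains all $f_i$. As $\nu$ dominates $R$, the ring $R$ contains and dominates $S$. It has the required properties by Lemma \ref{LemPrimes}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{TheoremK}:}
Take $F$, $L$ and $\omega$ as in the proof of Theorem \ref{ThmRing}, and apply Section \ref{SecExt} to $K'/L$. The space $G_\gamma$ embeds in the product of the spaces $\{\mu\ge\gamma\}/\{\mu>\gamma\}$, where $\mu$ runs over the extensions of $\omega$ to $K'$. Such a factor has $F$-dimension $f(\mu/\omega)$ if $\gamma\in\Gamma_\mu$, and is zero otherwise. The set $\Gamma_\mu\cap[0,1)^n$ has $e(\mu/\omega)$ elements. Since the number (\ref{eqS}) equals $[K':L]$, grouping the $\mu$ by their restrictions $\lambda$ to $K$ gives
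\begin{align*}
[K':L]\le\sum_\mu e(\mu/\omega)f(\mu/\omega)
&=\sum_\lambda e(\lambda/\omega)f(\lambda/\omega)\sum_{\mu|K=\lambda}e(\mu/\lambda)f(\mu/\lambda)\\
&\le[K:L][K':K].
\end{align*}
The last step uses the fundamental inequality \cite[Section 3.3]{EP} twice. Equality holds throughout, so each inner sum equals $[K':K]$, including the one for $\lambda=\nu$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{TheoremE}:}
Let $e=e(\nu'/\nu)$, and let $g_1,\ldots,g_e$ be the elements counted by $\varepsilon(\nu'/\nu)$. A positive difference of two of them is smaller than every positive element of $\Gamma_\nu$, so they represent the $e$ cosets of $\Gamma_\nu$ in $\Gamma_{\nu'}$. Moreover, if $\gamma\in\Gamma_\nu$ and $g_i+\gamma\ge0$, then $\gamma\ge0$.

The valuation $\nu'$ is Abhyankar, so some algebraic local ring $R'=k[f_1,\ldots,f_q]_{\nu'}$ of $K'$ has very good parameters $x'$. Choose adapted elements $x$ of $K$, and let $M$ be the multiplicative group generated by $x$ and $x'$. Its subgroup $U$ of elements of value zero is finitely generated. Choose $z_i\in M$ of value $g_i$. Then
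$$
C=V_\nu[f_1,\ldots,f_q,z_1,\ldots,z_e,U]\subset V_{\nu'}
$$
is a finitely generated $V_\nu$-algebra. Every element of $M$ of nonnegative value has the form $uz_ix^\alpha$ with $u\in U$ and $x^\alpha\in V_\nu$, and so lies in $C$. Hence $C_{\nu'}$ contains $R'$ and every ring obtained from $R'$ by primitive transforms. By Lemma \ref{LemMon}, $C_{\nu'}=V_{\nu'}$. \qed

\begin{thebibliography}{99}

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019), 268--535.

\bibitem{C} S. D. Cutkosky, \emph{Local uniformization of Abhyankar valuations}, arXiv:2003.06374.

\bibitem{D} R. Datta, \emph{Essential finite generation of extensions of valuation rings}, arXiv:2101.08337.

\bibitem{DHLY} A. Ducros, E. Hrushovski, F. Loeser and J. Ye, \emph{Tropical functions on a skeleton}, arXiv:2210.04003.

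\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{G} R. A. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem{GMP} B. Green, M. Matignon and F. Pop, \emph{On valued function fields I}, Manuscripta Math. 65 (1989), 357--376.

\bibitem{KaKh} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 833--846.

\bibitem{K} F.-V. Kuhlmann, \emph{Elimination of ramification I: The generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697--5727.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ecole Norm. Sup. 42 (2009), 783--835.

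\bibitem{Te} B. Teissier, \emph{Overweight deformations of affine toric varieties and local uniformization}, arXiv:1401.5204.

\bibitem{Tm} M. Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013), 65--119.

\bibitem{Z} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. 41 (1940), 852--896.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Volume II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
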